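\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SolM}{\mathcal{S}(\mathcal{M})}

\title{Solving the functional equation of the smoothing transform\\ by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a sequence $(T_i)_{i\ge1}$ of nonnegative random weights, Alsmeyer, Biggins and Meiners determined the decreasing solutions of $f(t)=\E\prod_{i\ge1}f(tT_i)$. We give a short proof of their theorem under its original hypotheses. One known solution is used to build a Markov chain on the real line, and a maximum principle for this chain shows that no other solution can cross the known one. Rescaling the known solution then identifies all the others. The proof uses no branching process and needs only textbook facts about martingales and random walks. The description of the limits of the associated multiplicative martingales follows as a consequence.
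\end{abstract}

\section{Introduction}

Consider random weights $T=(T_i)_{i\ge1}$ in $[0,\infty)$, with arbitrary dependence, and the equation
\begin{equation}\label{eq:FE}
f(t)=\E\prod_{i\ge1}f(tT_i)\qquad(t\ge0).
\end{equation}
For Laplace transforms and for left-continuous survival functions, respectively, it encodes the distributional identities
\[
Z\stackrel{d}{=}\sum_{i\ge1}T_iZ_i
\qquad\text{and}\qquad
Z\stackrel{d}{=}\inf\{Z_i/T_i: T_i>0\},
\]
in which the $Z_i$ are copies of $Z$, independent of each other and of $T$. Alsmeyer, Biggins and Meiners \cite{ABM} solved both by finding the decreasing solutions of \eqref{eq:FE}. The purpose of this paper is a simpler proof of their result.

Write $N$ for the number of positive weights, which may be infinite, and put $m(\theta):=\E\sum_{i:T_i>0}T_i^\theta$ for $\theta\ge0$. The standing hypotheses, labelled as in \cite{ABM}, begin with
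\begin{gather}
\Prob(T\in\{0,1\}^{\N})<1,\tag{A1}\\
\E N>1,\tag{A2}\\
\text{for some }\alpha>0,\quad m(\alpha)=1\text{ and }m(\beta)>1\text{ whenever }0\le\beta<\alpha.\tag{A3}
\end{gather}

The idea is to show that solutions do not cross. A telescoping sum turns the equation for a reference solution into the statement that a certain kernel has total mass one. For the resulting Markov chain, the positive and negative parts of the relative difference between any solution $f$ and the reference solution are both subharmonic. One part shows that if $f$ is below the reference solution somewhere, then it is so on arbitrarily long intervals of the logarithmic scale. The chain is unlikely to jump over a long interval, and so the other part must vanish.

\section{Main results}

Two more hypotheses are needed. Condition (A4) is that at least one of the following holds:
\begin{gather}
\E\sum_{i\ge1}T_i^\alpha\log T_i\in(-\infty,0)
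\quad\text{and}\quad
\E\Big(\sum_{i\ge1}T_i^\alpha\Big)\log^+\Big(\sum_{i\ge1}T_i^\alpha\Big)<\infty,\tag{A4a}\\
m(\theta)<\infty\quad\text{for some }\theta\in[0,\alpha).\tag{A4b}
\end{gather}
Condition (A5) is that some random variable $W$ with values in $[0,\infty)$ and $\Prob(W>0)>0$ has a Laplace transform $\varphi$ satisfying
\begin{equation}
\varphi(t)=\E\prod_{i\ge1}\varphi(tT_i^\alpha)\qquad(t\ge0).\tag{A5}
\end{equation}
Given (A1)--(A3), this is automatic if $N<\infty$ a.s.\ \cite{Liu} or if (A4a) holds \cite{Lyons}. We shall not use these two facts.

Let $\G$ be the smallest closed multiplicative subgroup of $(0,\infty)$ that a.s.\ contains all positive weights. By (A1), either $\G=r^{\Z}$ with $r>1$, or $\G=(0,\infty)$, in which case we put $r=1$. Let $\mathfrak H_r$ consist of the functions $h:(0,\infty)\to(0,\infty)$ that are constant on each coset $t\G$ and make $h(t)t^\alpha$ nondecreasing. In particular, $\mathfrak H_1$ consists of the positive constants. Finally, $\SolM$ denotes the set of nonincreasing solutions $f:[0,\infty)\to[0,1]$ of \eqref{eq:FE} that satisfy $f(0)=f(0+)=1$ and take some value in $(0,1)$.

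\begin{Theorem}[{\cite[Theorem 2.2]{ABM}}]\label{thm:main}
Under \textup{(A1)--(A5)}, a function $f$ belongs to $\SolM$ if and only if $f(0)=1$ and, for some $h\in\mathfrak H_r$,
\begin{equation}\label{eq:form}
f(t)=\varphi(h(t)t^\alpha)=\E\exp(-Wh(t)t^\alpha)\qquad(t>0).
\end{equation}
\end{Theorem}

We derive it from the following comparison principle.

\begin{Prop}\label{prop:compare}
Assume \textup{(A1)--(A5)} and let $f\in\SolM$. If $f(t_0)<\varphi(t_0^\alpha)$ for some $t_0>0$, then $f(t)\le\varphi(t^\alpha)$ for all $t\in t_0\G$.
\end{Prop}

\section{Further results and discussion}

The next two results are steps towards Theorem~\ref{thm:main} in \cite{ABM}. Here they are obtained after it.

\begin{Cor}[{\cite[Theorems 3.1--3.3]{ABM}}]\label{cor:unique}
Under \textup{(A1)--(A5)}, the function $(1-\varphi(t))/t$ is slowly varying at $0$, and $\varphi$ is unique up to rescaling its argument. For $f$ as in \eqref{eq:form}, the function $(1-f(t))/(h(t)t^\alpha)$ is slowly varying at $0$.
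\end{Cor}

For the second result, attach independent copies $T(v)$ of $T$ to the finite words $v$ over $\N$, with $T(\varnothing)=T$. Put $L(\varnothing):=1$ and $L(vi):=L(v)T_i(v)$, and let $|v|$ be the length of $v$. If $\Psi$ is a function of all these weights, $[\Psi]_i$ denotes that function evaluated at $(T(iv))_v$.

\begin{Theorem}[{\cite[Theorem 8.3]{ABM}}]\label{thm:dis}
Under \textup{(A1)--(A5)}, there is a measurable function $W^*$ of the weights that has Laplace transform $\varphi$, satisfies $W^*=\sum_iT_i^\alpha[W^*]_i$ a.s., and is such that, for $f$ as in \eqref{eq:form},
\[
\lim_{n\to\infty}\prod_{|v|=n}f(tL(v))=\exp(-W^*h(t)t^\alpha)\quad\text{a.s.}\qquad(t>0).
\]
\end{Theorem}

Among Laplace transforms, the solutions of \eqref{eq:FE} were described under stronger hypotheses by Durrett and Liggett \cite{DL}, Liu \cite{Liu}, and Biggins and Kyprianou \cite{BK97,BK05}, among others. The proof of Theorem~\ref{thm:main} in \cite{ABM} combines multiplicative martingales on stopping lines, a reduction to weights below one, Nerman's limit theorems for general branching processes, a Choquet--Deny-type theorem and the uniqueness of endogenous fixed points.

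The simplest earlier proof known to us is that of Alsmeyer and Mallein \cite{AM}. It avoids Nerman's theorems. It still uses stopping lines, the nondegeneracy of the additive or the derivative martingale, and Choquet--Deny-type results. It covers (A4a) and, under further moment conditions, the boundary case $\E\sum_iT_i^\alpha\log T_i=0$, but it is not carried out under (A4b) alone. In the other direction, their boundary theorem admits some weights that violate (A4), and we make no claim about those. The present proof covers all of (A4) and uses none of the tools listed in this paragraph or the previous one.

Several of its ingredients are borrowed. The associated random walk is classical; see \cite{DL}. The telescoping identity \eqref{eq:tel1} was used to prove slow variation by Biggins and Kyprianou \cite{BK97}, and the first half of Lemma~\ref{lem:G} is a variant of that argument and of its extensions in \cite{Kyp} and \cite[Lemma 10.1]{ABM}. The second half adapts the spine estimate of Lyons \cite{Lyons}. Harris \cite{Harris} studied travelling waves of the FKPP equation by treating the nonlinearity as a weight on the path of a single particle. Monotonicity is combined with control of overshoots to get a priori bounds in \cite[Lemma 11.5]{ABM} and \cite[Lemma 3.1]{AM}, and the case $Q=\infty$ in Section~\ref{sec:compare} uses the opening observation in the proof of the latter. Deducing uniqueness by comparison with a one-parameter family is the idea of the sliding method \cite{BN}. What we have not found elsewhere is the use of the two subharmonic functions of Lemma~\ref{lem:chain} to prove Proposition~\ref{prop:compare} directly.

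Section~\ref{sec:simple} settles the easy half of Theorem~\ref{thm:main}. The Markov chain is constructed in Section~\ref{sec:chain}, and its overshoots are bounded in Section~\ref{sec:renewal}. Sections~\ref{sec:compare} and~\ref{sec:main} finish the proof, and Section~\ref{sec:dis} deduces Theorem~\ref{thm:dis}. Conditions (A1)--(A5) are assumed from now on.

\section{The simple inclusion}\label{sec:simple}

Replacing $T_i$ by $T_i^\alpha$ and $f(t)$ by $f(t^{1/\alpha})$ reduces all the statements above to the case
\[
\alpha=1,
\]
which we assume for the rest of the paper.

Let $h\in\mathfrak H_r$, $f(0)=1$ and $f(t)=\varphi(h(t)t)$ for $t>0$. Almost surely $h(tT_i)=h(t)$ whenever $T_i>0$, so (A5) at the point $h(t)t$ gives \eqref{eq:FE}. For $t\in[1,r]$ we have $h(1)\le h(t)t\le h(1)r$, so $h$ is bounded away from $0$ and $\infty$. Hence $f(0+)=1$. Since $f$ is nonincreasing and $0<f(t)<1$ for $t>0$, it belongs to $\SolM$.

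\section{The associated Markov chain}\label{sec:chain}

As $\sum_iT_i<\infty$ a.s.\ and the order of the weights is irrelevant, we may suppose that $T_1\ge T_2\ge\cdots$. Let $(T^{(j)},I_j)$, $j\ge1$, be i.i.d.\ with
\[
\Prob(T^{(1)}\in B,\ I_1=i)=\E[T_i;\,T\in B].
\]
This is a probability law because $m(1)=1$. For $n\ge0$ and $x\in\R$ define
\[
S_n:=-\sum_{j=1}^n\log T^{(j)}_{I_j},\qquad
\Pi_n(x):=\prod_{j=1}^n\ \prod_{k<I_j}\varphi\big(e^{-x-S_{j-1}}T^{(j)}_k\big),\qquad
G(x):=e^x\big(1-\varphi(e^{-x})\big).
\]
Then $(S_n)$ is a random walk, and the closed group generated by the support of $S_1$ is $\Gamma:=\log\G$. The finite product $\Pi_n(x)$ lies in $(0,1]$, is nondecreasing in $x$, and tends to $1$ as $x\to\infty$. The function $G$ is positive, and it is nondecreasing because $\varphi$ is convex.

For measurable $\psi\ge0$ put, with $t=e^{-x}$,
\begin{equation}\label{eq:K}
\begin{split}
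K\psi(x)&:=\E\Big[\Pi_1(x)\frac{G(x+S_1)}{G(x)}\,\psi(x+S_1)\Big]\\
&\phantom{:}=\frac1{1-\varphi(t)}\,\E\sum_{i:T_i>0}\psi(x-\log T_i)\big(1-\varphi(tT_i)\big)\prod_{k<i}\varphi(tT_k).
\end{split}
\end{equation}

\begin{Lemma}\label{lem:chain}
We have $K1=1$. Moreover, if $f\in\SolM$ and
\begin{equation}\label{eq:q}
q(x):=\frac{1-f(e^{-x})}{1-\varphi(e^{-x})},
\end{equation}
then $(q-1)^+\le K(q-1)^+$ and $(q-1)^-\le K(q-1)^-$.
\end{Lemma}

\begin{proof}
For finitely many $a_i,b_i\in[0,1]$,
\[
\prod_ia_i-\prod_ib_i=\sum_i(a_i-b_i)\prod_{k<i}a_k\prod_{k>i}b_k.
\]
Consequently,
\begin{align}
1-\prod_ia_i&=\sum_i(1-a_i)\prod_{k<i}a_k,\label{eq:tel1}\\
\Big(\prod_ia_i-\prod_ib_i\Big)^{\pm}&\le\sum_i(a_i-b_i)^\pm\prod_{k<i}a_k,\label{eq:tel2}
\end{align}
and both relations extend to infinite sequences by taking limits. Choose $a_i=\varphi(tT_i)$ and $b_i=f(tT_i)$, and take expectations. By (A5), \eqref{eq:tel1} gives $K1=1$. By (A5), \eqref{eq:FE} and Jensen's inequality, \eqref{eq:tel2} gives
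\[
(\varphi-f)^\pm(t)\le\E\sum_i(\varphi-f)^\pm(tT_i)\prod_{k<i}\varphi(tT_k).
\]
These are the asserted inequalities, since $(\varphi-f)(e^{-x})=(q(x)-1)(1-\varphi(e^{-x}))$.
\end{proof}

Let $(X_n)$ be the Markov chain with kernel $K$, started at $x$ under $\Prob_x$. Iterating the first line of \eqref{eq:K} gives, for Borel sets $B\subseteq\R^{n+1}$,
\begin{equation}\label{eq:path}
\Prob_x\big((X_j-x)_{j\le n}\in B\big)=\E\Big[\Pi_n(x)\frac{G(x+S_n)}{G(x)};\ (S_j)_{j\le n}\in B\Big].
\end{equation}
In particular, the chain stays in $x+\Gamma$. It does not depend on $f$.

\section{Renewal arguments}\label{sec:renewal}

We use two standard facts about a random walk whose steps are not a.s.\ zero.
\begin{itemize}
\item[(R1)] If $0\le\E S_1<\infty$, then $\sup_nS_n=\infty$ a.s. If also $\E S_1>0$, the first passage time above any level has finite mean. See \cite[Section XII.2]{Feller} and \cite[Theorem 3.1.1]{Gut}.
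\item[(R2)] If $\Prob(S_1>0)>0$, then for each $\varepsilon>0$ there is an $a\ge0$ such that, for every $s\in\Gamma\cap[a,\infty)$, we have $\Prob(s\le S_n\le s+\varepsilon)>0$ for some $n$. See \cite[Section V.4a, Lemma 2]{Feller}.
\end{itemize}
Let $\tau:=\inf\{n:S_n\ge1\}$ and $H:=S_\tau$.

\begin{Lemma}\label{lem:H}
The time $\tau$ is a.s.\ finite. Under \textup{(A4a)}, $\E H<\infty$. Under \textup{(A4b)}, $\E e^{\gamma H}<\infty$ for $\gamma:=1-\theta$.
\end{Lemma}

\begin{proof}
Under (A4a), $0<\E S_1<\infty$, so (R1) and Wald's identity apply.

Under (A4b), $\E e^{\beta S_1}=m(1-\beta)\in(1,\infty)$ for $0<\beta\le\gamma$, by (A3). Since $(e^{\beta s}-1)/\beta\downarrow s$ as $\beta\downarrow0$, it follows that $0\le\E S_1<\infty$. Thus $\tau<\infty$ a.s.\ by (R1). Summing increments gives
\[
\E e^{\beta S_{\tau\wedge n}}-1=\big(m(1-\beta)-1\big)\,\E\sum_{j<\tau\wedge n}e^{\beta S_j}.
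\]
For $j<\tau$ we have $e^{\gamma S_j}\le e^{\gamma/2}e^{\gamma S_j/2}$. Comparing the identities for $\beta=\gamma$ and $\beta=\gamma/2$, we find a constant $C$, independent of $n$, with
\[
\E e^{\gamma S_{\tau\wedge n}}\le1+C\,\E e^{\gamma S_{\tau\wedge n}/2}\le1+C\big(\E e^{\gamma S_{\tau\wedge n}}\big)^{1/2}.
\]
The left side is finite, hence bounded in $n$, and Fatou's lemma finishes the proof.
\end{proof}

The corresponding time for the chain is $\sigma:=\inf\{n:X_n\ge X_0+1\}$. It is a.s.\ finite, because \eqref{eq:path} gives $\Prob_x(\sigma>n)\le\Prob(\tau>n)\,G(x+1)/G(x)$. By the strong Markov property, $\sup_nX_n=\infty$ a.s. Summing \eqref{eq:path} over the values of $\sigma$ yields
\begin{equation}\label{eq:step}
\Prob_x(X_\sigma-x\in B)=\E\Big[\Pi_\tau(x)\frac{G(x+H)}{G(x)};\ H\in B\Big].
\end{equation}

\begin{Lemma}\label{lem:G}
As $x\to\infty$, $G(x+1)/G(x)\to1$. Under \textup{(A4a)}, $G$ is bounded.
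\end{Lemma}

\begin{proof}
Taking $B=\R$ in \eqref{eq:step} and using $H\ge1$, we get
\[
1\le\frac{G(x+1)}{G(x)}\le\frac1{\E\,\Pi_\tau(x)}.
\]
The right side tends to $1$ by bounded convergence. In particular, $\log G(x)=o(x)$.

Assume (A4a) and put $Y_j:=\sum_kT^{(j)}_k$. Then $\E\log^+Y_1<\infty$, so $\log^+Y_j=o(j)$ a.s., while $S_j/j\to\E S_1>0$ a.s. Because the weights are ordered and $G$ is nondecreasing,
\[
\sum_{k<I_j}\big(1-\varphi(e^{-S_{j-1}}T^{(j)}_k)\big)
=\sum_{k<I_j}e^{-S_{j-1}}T^{(j)}_k\,G\big(S_{j-1}-\log T^{(j)}_k\big)
\le e^{-S_{j-1}}Y_j\,G(S_j).
\]
The right side a.s.\ decays exponentially in $j$. Hence $\Pi_\infty:=\lim_n\Pi_n(0)$ is a.s.\ positive. By \eqref{eq:path}, $G(0)=\E[\Pi_n(0)G(S_n)]$ for all $n$, and Fatou's lemma gives $G(0)\ge\E\,\Pi_\infty\cdot\sup G$.
\end{proof}

\begin{Lemma}\label{lem:hit}
For every $x\in\R$,
\[
\lim_{c\to\infty}\ \sup_{y>x}\ \Prob_x\big(X_n\notin[y,y+c]\text{ for all }n\big)=0.
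\]
\end{Lemma}

\begin{proof}
Put $\rho(u):=\sup_{z\ge x}G(z+u)/G(z)$ for $u\ge0$. Under (A4a), $\rho$ is bounded by Lemma~\ref{lem:G}. Under (A4b), the same lemma provides an $x_0\ge x$ with $G(z+1)\le e^{\gamma/2}G(z)$ for $z\ge x_0$, whence $\rho(u)\le e^{\gamma(u+1)/2}G(x_0)/G(x)$. In both cases $\E[H\rho(H)]<\infty$ by Lemma~\ref{lem:H}.

Observe the chain at time $0$ and at the successive iterates of $\sigma$. The observed sequence starts at $x$ and has increments of at least $1$, so it visits each interval $[y-j-1,y-j)$, $j\ge0$, at most once. If it misses $[y,y+c]$, then for some $j$ it leaves the $j$th of these intervals by an increment larger than $c+j$. By the strong Markov property and \eqref{eq:step}, for $c\ge1$ this has probability at most
\[
\sum_{j\ge0}\sup_{z\ge x}\Prob_z(X_\sigma-z>c+j)
\le\sum_{j\ge0}\E[\rho(H);\,H>c+j]
\le\E[H\rho(H);\,H>c].
\]
The last bound does not involve $y$ and tends to $0$ as $c\to\infty$.
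\end{proof}

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

Let $q$ be as in \eqref{eq:q} and $\Lambda:=-\log t_0+\Gamma$. By hypothesis, $Q:=\sup_\Lambda q>1$. We must show that $q\ge1$ on $\Lambda$. The function $e^{-x}q(x)=(1-f(e^{-x}))/G(x)$ is nonincreasing, so for $u\ge0$,
\begin{equation}\label{eq:spread}
q(z)\ge e^u\quad\Longrightarrow\quad q\ge1\text{ on }[z-u,z].
\end{equation}

\subsection*{Step 1: Long intervals on which $q\ge1$}

Fix $c>0$. We claim that there are arbitrarily large $y$ such that $q\ge1$ on $\Lambda\cap[y,y+c]$.

Suppose first that $Q=\infty$. Since $q(z)\le1/(1-\varphi(e^{-z}))$, the function $q$ is bounded on every left half-line. Hence $q(z)\ge e^c$ for arbitrarily large $z$, and \eqref{eq:spread} proves the claim.

Now let $Q<\infty$. On $\Lambda$, the function
\[
\psi:=Q-\max(q,1)=Q-1-(q-1)^+
\]
is nonnegative and has infimum $0$. By Lemma~\ref{lem:chain}, $\psi(X_n)$ is a supermartingale under $\Prob_x$ for $x\in\Lambda$. Stopping it when the chain first enters $[b,\infty)$, which happens a.s., shows that $\psi(x)\ge\inf_{\Lambda\cap[b,\infty)}\psi$. Therefore
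\begin{equation}\label{eq:inf}
\inf_{\Lambda\cap[b,\infty)}\psi=0\qquad\text{for every }b\in\R.
\end{equation}

Choose $\varepsilon>0$ with $e^{2\varepsilon}<Q$, and take $a\ge0$ from (R2). Pick finitely many points $s_i\in\Gamma\cap[a,\infty)$ such that each $s\in\Gamma\cap[a,a+c]$ satisfies $s\le s_i\le s+\varepsilon$ for some $i$. Let $J_i:=[s_i,s_i+\varepsilon]$ and choose $n_i$ with $\Prob(S_{n_i}\in J_i)>0$. By \eqref{eq:path} and the monotonicity of $G$ and $\Pi_n(\cdot)$, there is a $\delta>0$ such that
\[
\Prob_x(X_{n_i}\in x+J_i)\ge\E[\Pi_{n_i}(0);\,S_{n_i}\in J_i]\ge\delta
\qquad\text{for all $i$ and all }x\ge0.
\]
By \eqref{eq:inf}, there are arbitrarily large $x\in\Lambda\cap[0,\infty)$ with $\psi(x)<\delta(Q-e^{2\varepsilon})$. For such an $x$, the inequality $\psi(x)\ge\E_x\psi(X_{n_i})$ forces each set $\Lambda\cap(x+J_i)$ to contain a point $z_i$ with $\psi(z_i)<Q-e^{2\varepsilon}$, that is, with $q(z_i)>e^{2\varepsilon}$. The intervals $[z_i-2\varepsilon,z_i]$ cover $\Lambda\cap[x+a,x+a+c]$. So \eqref{eq:spread} proves the claim with $y=x+a$.

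\subsection*{Step 2: From long intervals to all of $\Lambda$}

Fix $x\in\Lambda$ and $c>0$, and take $y>x$ from Step 1. By Lemma~\ref{lem:chain}, $(q-1)^-(X_n)$ is a submartingale under $\Prob_x$. It takes values in $[0,1]$ and vanishes when $X_n\in[y,y+c]$. Optional stopping at the first such time gives
\[
(q-1)^-(x)\le\Prob_x\big(X_n\notin[y,y+c]\text{ for all }n\big).
\]
Letting $c\to\infty$ and applying Lemma~\ref{lem:hit}, we obtain $q(x)\ge1$.\qed

\section{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:unique}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One inclusion was shown in Section~\ref{sec:simple}. For the other, let $f\in\SolM$ and define
\[
h(t):=\sup\{\lambda>0:f(t)<\varphi(\lambda t)\}\qquad(t>0),
\]
with $\sup\emptyset:=0$. Note that $\varphi$ is continuous and strictly decreasing. Each $\varphi(\lambda\,\cdot)$ also satisfies (A5), so it may replace $\varphi$ in Proposition~\ref{prop:compare}.

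Suppose that $s\in t\G$ and $h(s)<\lambda<\lambda'<h(t)$. Then $f(t)<\varphi(\lambda't)$, and the proposition gives $f(s)\le\varphi(\lambda's)<\varphi(\lambda s)$. This contradicts $h(s)<\lambda$. Thus $h$ is constant on each coset of $\G$.

For large $t$ we have $f(t)<1$, so $h(t)>0$. For small $t$ we have $f(t)>\varphi(1)$, so $h(t)\le1/t<\infty$. Every coset contains points of both kinds, and hence $0<h<\infty$ everywhere. By continuity of $\varphi$, $f(t)=\varphi(h(t)t)$. Finally, $h(t)t=\varphi^{-1}(f(t))$ is nondecreasing, so $h\in\mathfrak H_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
The function $D(t):=(1-\varphi(t))/t=G(-\log t)$ is slowly varying at $0$ by Lemma~\ref{lem:G} and monotonicity. Since $h$ is bounded away from $0$ and $\infty$,
\[
\frac{1-f(t)}{h(t)t}=D(h(t)t)\sim D(t)\qquad(t\downarrow0),
\]
which proves the last assertion. If $\widehat\varphi$ is another Laplace transform as in (A5), then $\widehat\varphi(t)=\varphi(h(t)t)$ with $h\in\mathfrak H_r$, by Theorem~\ref{thm:main}. It remains to see that $h$ is constant when $r>1$. As $n\to\infty$, the ratio $(1-\widehat\varphi(tr^{-n}))/(1-\widehat\varphi(r^{-n}))$ tends to $h(t)t/h(1)$ by the slow variation of $D$. It also tends to $t$, by the same property for $\widehat\varphi$. Hence $h(t)=h(1)$.
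\end{proof}

\section{Disintegration}\label{sec:dis}

Only this section involves the tree of weights. The following lemma is known \cite[Theorem 3]{Big}; a proof is included for completeness.

\begin{Lemma}\label{lem:sup}
Almost surely, $R:=\limsup_n\sup_{|v|=n}L(v)=0$.
\end{Lemma}

\begin{proof}
For $k\ge0$, the sums $\sum_{i>k}\sum_{|v|=n}L(iv)$ form a nonnegative martingale in $n$. Its limit $V_k$ has mean at most $\E\sum_{i>k}T_i$. Thus $\E R\le\E V_0\le1$, and $V_k\downarrow0$ a.s. Letting $k\to\infty$ in $R\le V_k+\max_{i\le k}T_i[R]_i$ gives
\[
R\le\sup_iT_i[R]_i\le\sum_iT_i[R]_i.
\]
The two ends have the same finite mean, so a.s.\ at most one term of the sum is positive. The $[R]_i$ are i.i.d.\ copies of $R$ independent of $T$, and $\Prob(N\ge2)>0$ by (A2). Therefore $R=0$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dis}]
By (A5), $\Phi_n(s):=\prod_{|v|=n}\varphi(sL(v))$ is a bounded martingale with mean $\varphi(s)$. Put $W^*:=-\log\lim_n\Phi_n(1)$. Corollary~\ref{cor:unique} implies that $\log\varphi(su)/\log\varphi(u)\to s$ as $u\downarrow0$. Together with Lemma~\ref{lem:sup}, this shows that almost surely
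\begin{equation}\label{eq:Phi}
\Phi_n(s)\to e^{-sW^*}\qquad\text{for all }s>0.
\end{equation}
Taking expectations, we see that $W^*$ has Laplace transform $\varphi$; in particular, it is a.s.\ finite. Next,
\[
-\log\Phi_{n+1}(1)=\sum_{i\ge1}-\log[\Phi_n]_i(T_i).
\]
Fatou's lemma and \eqref{eq:Phi}, applied in each subtree, give $W^*\ge\sum_iT_i[W^*]_i$ a.s. By (A5) the two sides have the same law, so they are a.s.\ equal. Finally, for $f$ as in \eqref{eq:form} we have $\prod_{|v|=n}f(tL(v))=\Phi_n(h(t)t)$ a.s., and \eqref{eq:Phi} identifies the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABM} Alsmeyer, G., Biggins, J. D. and Meiners, M. (2012). The functional equation of the smoothing transform. \emph{Ann. Probab.} \textbf{40} 2069--2105. arXiv:0906.3133.
\bibitem{AM} Alsmeyer, G. and Mallein, B. (2022). A simple method to find all solutions to the functional equation of the smoothing transform. \emph{J. Theoret. Probab.} \textbf{35}. Numbering as in arXiv:1907.04111.
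\bibitem{BN} Berestycki, H. and Nirenberg, L. (1991). On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} \textbf{22} 1--37.
\bibitem{Big} Biggins, J. D. (1998). Lindley-type equations in the branching random walk. \emph{Stochastic Process. Appl.} \textbf{75} 105--133.
\bibitem{BK97} Biggins, J. D. and Kyprianou, A. E. (1997). Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} \textbf{25} 337--360.
\bibitem{BK05} Biggins, J. D. and Kyprianou, A. E. (2005). Fixed points of the smoothing transform: the boundary case. \emph{Electron. J. Probab.} \textbf{10} 609--631.
\bibitem{DL} Durrett, R. and Liggett, T. M. (1983). Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{64} 275--301.
\bibitem{Feller} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York.
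\bibitem{Gut} Gut, A. (2009). \emph{Stopped Random Walks}, 2nd ed. Springer, New York.
\bibitem{Harris} Harris, S. C. (1999). Travelling-waves for the FKPP equation via probabilistic arguments. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{129} 503--517.
\bibitem{Kyp} Kyprianou, A. E. (1998). Slow variation and uniqueness of solutions to the functional equation in the branching random walk. \emph{J. Appl. Probab.} \textbf{35} 795--801.
\bibitem{Liu} Liu, Q. (1998). Fixed points of a generalized smoothing transformation and applications to the branching random walk. \emph{Adv. in Appl. Probab.} \textbf{30} 85--112.
\bibitem{Lyons} Lyons, R. (1997). A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}. IMA Vol. Math. Appl. \textbf{84} 217--221. Springer, New York.
\end{thebibliography}

\end{document}
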